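\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bs}{\bm{\varsigma}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
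\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tf}{\mathtt{f}}
\newcommand{\tg}{\mathtt{g}}
\newcommand{\tth}{\mathtt{h}}
\newcommand{\tl}{\mathtt{l}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Principal components of spiked covariance matrices]{A short proof of the fluctuation theorem for principal components of spiked covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Ding, Wang and Wang determined the fluctuations of the generalized components of the outlier eigenvectors of a spiked sample covariance matrix, for spikes that may be multiple, divergent or barely supercritical. We give a short proof of their theorem and of its joint version with the outlying eigenvalue. We write the Green function as an analytic function of the reciprocal spike strength, so that divergent spikes become a regular case. One Schur complement then produces all Gaussian and Chi-square terms, and removing one column of the data at a time gives the central limit theorem. The only inputs from Random Matrix Theory are the isotropic local law and the norm bound for the unspiked matrix. The proof also removes the condition that the ratio of dimension to sample size stay away from $1$ when the spike diverges.
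\end{abstract}

\maketitle

\section{Introduction}

Principal Component Analysis estimates the leading eigenvectors of a population covariance matrix by those of the sample covariance matrix. When the dimension is comparable to the sample size, these estimators are biased, and a test based on them needs both the bias and the law of the fluctuation around it. The standard setting for this question is the spiked model of Johnstone \cite{Joh}, in which
\[
Q=\Sigma^{1/2}XX^\top\Sigma^{1/2},\qquad \Sigma=I_M+S,
\]
with an $M\times N$ random matrix $X$ and a deterministic matrix $S$ of fixed rank. We work under the following hypotheses.

\begin{asm}\label{asm:model}
(i) (\emph{On dimensionality}) The ratio $y=M/N$ lies in a fixed interval $(\tau_1,\tau_2)$ with $0<\tau_1<\tau_2<\infty$.

\noindent(ii) (\emph{On $S$}) We have $S=\sum_{j=1}^r d_j\bv_j\bv_j^\top$, where $r$ is fixed, $d_1\ge\dots\ge d_r>0$, and the $\bv_j$ are real and orthonormal. Both $d_j$ and $\bv_j$ may depend on $N$.

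\noindent(iii) (\emph{On $X$}) The entries $x_{ak}$ are real and independent, with $\E x_{ak}=0$, $\E x_{ak}^2=1/N$ and $\E|\sqrt N x_{ak}|^p\le C_p$ for each $p$. The variables $\sqrt N x_{ak}$ have a common fourth cumulant $\kappa_4$.
\end{asm}

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $Q$, with orthonormal eigenvectors $\bm\xi_1,\bm\xi_2,\dots$.

\subsection{Summary of previous related results}
A spike $d_i$ produces an outlying eigenvalue when it exceeds $\sqrt y$ \cite{BBP,BS}, and this eigenvalue has Gaussian fluctuations if the spike is simple \cite{Paul,BY}. The limit of $\la\bv_i,\bm\xi_i\ra^2$ was found in \cite{Paul,BGN}. For block diagonal models with fixed spikes, eigenvector fluctuations were studied in \cite{Paul,Shi,JY}. Bloemendal, Knowles, Yau and Yin \cite{BKYY} proved large deviation bounds for the generalized components $\la\bw,\bm\xi_i\ra$ in any deterministic direction $\bw$, down to the critical scale $d_i-\sqrt y\sim N^{-1/3}$.

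The distribution of these components in the whole supercritical regime is due to Bao, Ding, Wang and Wang \cite{BDWW}, who extended the method of \cite{BDW} and applied the result to hypothesis testing. Later work treats eigenvector projections for a general bulk \cite{PZHB,YZ}, and outlying eigenvalues of separable models \cite{WQ}. Central limit theorems for bilinear forms of the Green function appear in \cite{BMP,PZ,ORS} and, including mesoscopic scales, in \cite{Yang}. We know of no earlier proof, other than the original one, that covers the full range of spikes in \cite{BDWW}.

\subsection{An overview of our results}
We give a new proof of the two theorems on principal components in \cite{BDWW}, with the same error terms and covariances. The statements belong to that paper; our contribution is the proof and the removal of two hypotheses (Remark \ref{rmk:compare}). We use no result of \cite{BDWW}. From Random Matrix Theory we quote only Theorem \ref{thm:iso} below, a large deviation estimate for $XX^\top$ that is also an input of the original proof.

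\medskip
\noindent{\bf Notation:} The symbol $\top$ denotes transposition without complex conjugation. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm, and $\bu\circ\bv$ for the entrywise product. Multiples of the identity are written as scalars. Positive constants $c,C$ do not depend on $N$, and $a\asymp b$ means $ca\le b\le Ca$. We always take $N$ large.

\medskip
\noindent{\bf Organization:} Section \ref{sec:main} contains the statements and the strategy, and Section \ref{sec:pre} the preliminaries. In Section \ref{sec:green} we express the principal components through the Green function. Section \ref{sec:proof} deduces the theorems from a central limit theorem, Proposition \ref{prop:clt}, which is proved in Appendix \ref{sec:clt}.

\section{Main results, proof strategy and novelties}\label{sec:main}

\begin{de}
An event holds \emph{with high probability} if, for every $\phi>0$, its probability is at least $1-N^{-\phi}$ for large $N$. We write $\mathsf X\prec\mathsf Y$ or $\mathsf X=O_\prec(\mathsf Y)$ if, for every $\tau>0$, the bound $|\mathsf X|\le N^\tau\mathsf Y$ holds with high probability, uniformly in any parameters. For matrices, $|\mathsf X|$ is replaced by $\|\mathsf X\|$.
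\end{de}

\begin{de}
For random vectors of fixed dimension, $\mathsf X_N\simeq\mathsf Y_N$ means that both sequences are tight and $\E f(\mathsf X_N)-\E f(\mathsf Y_N)\to0$ for all bounded continuous $f$.
\end{de}

\subsection{Main results}
Fix $i\le r$ and put $d=d_i$, $\sI=\{k\le r:d_k=d\}$ and $\sI^c=\{1,\dots,r\}\setminus\sI$.

\begin{asm}\label{asm:spike}
For some fixed $\epsilon\in(0,1/3)$, which may be arbitrarily small,
\[
d-\sqrt y>N^{-1/3+\epsilon},\qquad |d-d_j|>d^{3/2}(d-\sqrt y)^{-1/2}N^{-1/2+\epsilon}\quad(j\in\sI^c).
\]
\end{asm}

Complete the $\bv_j$ to an orthonormal basis and set $d_j=0$ for $j>r$. For a deterministic unit vector $\bw\in\mathbb R^M$, define
\[
{\rm P}_\sI=\sum_{k\in\sI}\bm\xi_k\bm\xi_k^\top,\qquad
\bw_\sI=\sum_{k\in\sI}\la\bw,\bv_k\ra\bv_k,\qquad
\bs=\sum_{j\le M,\ j\notin\sI}\frac{d\sqrt{1+d_j}}{d-d_j}\la\bw,\bv_j\ra\bv_j .
\]
Let $\bs^0=\bs/\|\bs\|$, with $\bs^0=0$ if $\bs=0$. We need the bounded coefficients
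\[
\tf=\frac{y(1+d)}{d(d+y)}\Big(1+\frac{d(1+d)}{d+y}\Big),\quad
\tg=\frac{2\sqrt{(d+1)(d+\sqrt y)}}{d+y},\quad
\tth=\frac{d+1}{d+y},\quad
\tl=\frac{1+d}{\sqrt{d(d+y)}} .
\]
We index two symmetric matrices $A,B$ of size $r+2$ by the symbols $\Theta$, $\Lambda$, $\Delta_k$ $(k\in\sI)$ and $\Pi_j$ $(j\in\sI^c)$. Up to symmetry, all entries of $A$ vanish except
\begin{equation}\label{eq:A}
\begin{gathered}
A(\Theta,\Theta)=2y\tth^2(1+y\tth^2)\|\bw_\sI\|^4,\qquad A(\Lambda,\Lambda)=\tg^2\|\bw_\sI\|^2,\\
A(\Delta_k,\Delta_k)=\tth,\qquad A(\Pi_j,\Pi_j)=\tl^2\|\bw_\sI\|^2,\qquad
A(\Lambda,\Delta_k)=\tg\sqrt{\tth}\,\la\bw_\sI,\bv_k\ra,\\
A(\Lambda,\Pi_j)=\tg\tl\,\la\bs^0,\bv_j\ra\|\bw_\sI\|^2,\qquad
A(\Delta_k,\Pi_j)=\sqrt{\tth}\,\tl\,\la\bw_\sI,\bv_k\ra\la\bs^0,\bv_j\ra .
\end{gathered}
\end{equation}
The matrix $B$ is the Gram matrix of the vectors, listed in the same order,
\begin{equation}\label{eq:B}
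\tf\,\bw_\sI\circ\bw_\sI,\qquad \tg\,\bw_\sI\circ\bs^0,\qquad
\sqrt{\tth}\,\bv_k\circ\bs^0\ \ (k\in\sI),\qquad \tl\,\bv_j\circ\bw_\sI\ \ (j\in\sI^c).
\end{equation}

\begin{thm}\label{thm:main}
Under Assumptions \ref{asm:model} and \ref{asm:spike}, there are random variables $\Theta,\Lambda,\Delta_k,\Pi_j$ such that
\begin{equation}\label{eq:main}
\begin{aligned}
\la\bw,{\rm P}_\sI\bw\ra={}&\frac{d^2-y}{d(d+y)}\|\bw_\sI\|^2+\frac{\Theta}{\sqrt{N(d^2-y)}}+\frac{\|\bs\|\sqrt{d-\sqrt y}}{\sqrt N\,d}\Lambda\\
&+\frac{\|\bs\|^2}{Nd}\sum_{k\in\sI}\Delta_k^2-\frac1N\sum_{j\in\sI^c}\frac{dd_j}{(d-d_j)^2}\Pi_j^2+O_\prec(N^{-\epsilon/2}\mathcal R),
\end{aligned}
\end{equation}
where
\[
\mathcal R=\frac{\|\bw_\sI\|^2}{\sqrt{N(d^2-y)}}+\frac{\|\bw_\sI\|\|\bs\|\sqrt{d-\sqrt y}}{\sqrt N\,d}+\frac{\|\bs\|^2}{Nd}+\frac{\|\bw_\sI\|^2}{N}\sum_{j\in\sI^c}\frac{dd_j}{(d-d_j)^2},
\]
and
\begin{equation}\label{eq:normal}
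\big(\Theta,\Lambda,\{\Delta_k\}_{k\in\sI},\{\Pi_j\}_{j\in\sI^c}\big)\simeq\mathcal N\Big(0,\ A+\kappa_4\frac{d^2-y}{d^2}B\Big).
\end{equation}
\end{thm}

For a simple spike the eigenvalue can be included.

\begin{thm}\label{thm:joint}
Suppose in addition that $\sI=\{i\}$. Then
\begin{equation}\label{eq:eig}
\mu_i=1+d+y+\frac yd+\frac{\sqrt{d^2-y}}{\sqrt N}\big(\Phi+O_\prec(N^{-\epsilon/2})\big),
\end{equation}
and \eqref{eq:normal} remains true with $\Phi$ as a further component. The new nonzero entries of $A$ are
\[
A(\Phi,\Phi)=2(1+d^{-1})^2,\qquad A(\Phi,\Theta)=A(\Theta,\Phi)=2y\tth^2(1+d^{-1})\la\bw,\bv_i\ra^2,
\]
and the vector $(1+d^{-1})\,\bv_i\circ\bv_i$ is added to the list \eqref{eq:B}.
\end{thm}

\begin{rmk}\label{rmk:compare}
These are Theorems 2.5 and 2.9 of \cite{BDWW}, in the numbering of the arXiv version of August 2020. There $B$ is written out entry by entry, and two more hypotheses are made: the third cumulants of the entries agree, and $|y-1|\ge\tau_0>0$ if $d\to\infty$. Remark 2.8 of that version predicts that the latter can be dropped. We need neither.
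\end{rmk}

\subsection{Proof strategy and novelties}
The proof in \cite{BDWW} expands a contour integral to third order and estimates the residues and the remainder term by term. For large $d$ it needs cancellations between these terms, which it obtains from the convergence rate of the eigenvector empirical spectral distribution \cite{XYY}. Asymptotic normality then comes from a recursive moment estimate, based on a cumulant expansion with derivatives of the Green function up to order four. We replace these arguments as follows.

First, we use the reciprocal spike strength $s$ as the spectral variable. The centered Green function, suitably normalized, becomes a function $\cK(s)$ that is analytic at $s=0$. The maximum principle then handles all large spikes, and no cancellation has to be detected.

Second, we take a Schur complement onto the eigenspace of $d$ and integrate over a circle only slightly larger than the fluctuations. The value of the complement at the center is integrated exactly, and its derivative to first order. This gives \eqref{eq:main} with a single small parameter.

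Third, $\cK$ is a sum over the columns of $X$, and removing a column changes it by a matrix of rank one. A first order Taylor expansion and the covariance formula for two quadratic forms then give a differential equation for the characteristic function.

The tools themselves are known. The contour integral and the passage from the spectral parameter to the spike strength are used in \cite{BKYY,BDWW}. Schur complements for spiked models go back to \cite{Paul,BY}, and our eigenvalue count is the Birman--Schwinger principle. The differential equation is the Stein--Tikhomirov method \cite{Tik}. It was combined with the removal of rows or columns, for linear eigenvalue statistics, in \cite{Shc,GLPP}; column removal for bilinear forms appears in \cite{BMP}. What we add is an arrangement of these tools that is uniform over the whole supercritical regime.

\section{Preliminaries}\label{sec:pre}

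\subsection{Basic notions}
Set
\[
s_0=\frac1d,\qquad \omega=1-\frac{\sqrt y}{d},\qquad \eta=1-\frac y{d^2},\qquad \psi=(N\omega)^{-1/2},\qquad \gamma=N^{-\epsilon/2}.
\]
Then $\omega\le\eta\le2\omega$, and Assumption \ref{asm:spike} gives $\omega\ge cN^{-1/3+\epsilon}$ and
\begin{equation}\label{eq:small}
N^{-1/2}\le\psi\le\psi/\omega\le C\gamma^3,\qquad \psi\le\gamma^2|1-d_j/d|\quad(j\in\sI^c).
\end{equation}
Let $H=XX^\top$ and $\lambda_\pm=(1\pm\sqrt y)^2$. The Stieltjes transform of the Marchenko--Pastur law is
\begin{equation}\label{eq:m}
m(z)\equiv m_y(z)=\frac{1-y-z+\sqrt{(z-\lambda_+)(z-\lambda_-)}}{2yz},
\end{equation}
where the root behaves like $z$ at infinity. For $0<|s|<y^{-1/2}$ we substitute $z=z(s)=(1+s)(1+ys)/s$. The root in \eqref{eq:m} becomes $(1-ys^2)/s$, and
\begin{equation}\label{eq:z}
m(z(s))=\frac{-s}{1+ys},\qquad z(s)-\lambda_+=\frac{(1-\sqrt y\,s)^2}{s},\qquad z(s)-z(t)=\frac{(t-s)(1-yst)}{st}.
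\end{equation}
We work on the disc $\DD=\{s:|s-s_0|\le c_1\omega\}$, where $c_1>0$ is a small constant. For $s,t\in\DD$,
\begin{equation}\label{eq:disc}
\sqrt y\,|s|<1,\qquad |1+s|\asymp|1+ys|\asymp1,\qquad |1-yst|\asymp\omega .
\end{equation}
Our main objects are the symmetric matrices
\begin{equation}\label{eq:defK}
\widehat H=\frac{H}{1+ys}-1,\qquad T(s)=(1-s\widehat H)^{-1},\qquad \cK(s)=\widehat H\,T(s).
\end{equation}
They satisfy $T=1+s\cK$ and $(z-H)^{-1}=sT/(1+ys)$ with $z=z(s)$. Hence
\begin{gather}
J(s):=(z-H)^{-1}+m(z)=\frac{s^2\cK(s)}{1+ys},\label{eq:J}\\
F(s):=H(z-H)^{-1}=s\big(1+(1+s)\cK(s)\big).\label{eq:F}
\end{gather}
Let $\bx_k$ be the $k$-th column of $X$. We define $T_k$ and $\cK_k$ by \eqref{eq:defK} with $H_k=H-\bx_k\bx_k^\top$ in place of $H$, keeping the same $y$.

\subsection{Isotropic local law}
The following is contained in Theorems 2.4, 2.5 and 2.10 and Remarks 2.6, 2.7 and 2.11 of \cite{BEKYY}, where the matrix is normalized as $y^{-1/2}H$.

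\begin{thm}\label{thm:iso}
Under Assumption \ref{asm:model}, $\|H\|=\lambda_++O_\prec(N^{-2/3})$. Fix $\tau,R>0$. Uniformly in deterministic unit vectors $\bu,\bv$,
\[
\bu^\top\big((H-z)^{-1}-m(z)\big)\bv\prec N^{-1/2}\dist(z,[0,\lambda_+])^{-1/4}
\]
simultaneously for all $|z|\le R$ such that $\operatorname{Re}z\ge\lambda_++N^{-2/3+\tau}$ or $\dist(z,[0,\lambda_+])\ge1$.
\end{thm}

In the variable $s$ this takes one form for all spikes.

\begin{lem}\label{lem:K}
Let $c_1$ be small enough. On the event $\{\|H\|\le\lambda_++N^{-2/3+\epsilon}\}$, the functions $T,\cK$ are analytic near $\DD$ and have norm at most $C\omega^{-2}$ there. For deterministic real unit vectors $\bu,\bv$, simultaneously in $s,t\in\DD$,
\begin{gather}
\bu^\top\cK^{(n)}(s)\bv\prec\psi\omega^{-n}\quad(n=0,1,2),\label{eq:K}\\
\bu^\top T(s)T(t)\bv=\frac{\la\bu,\bv\ra}{1-yst}+O_\prec(\psi\omega^{-2}),\qquad \|T(s)\bv\|\prec\omega^{-1/2}.\label{eq:TT}
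\end{gather}
The same holds for $H_k,T_k,\cK_k$, uniformly in $k$.
\end{lem}

\begin{proof}
We work on the stated event, which has high probability, and first prove \eqref{eq:K} for $n=0$ on the larger disc $|s-s_0|\le2c_1\omega$. Choose $c_0>0$ so that $|s|\le2c_0$ implies $|1+ys|\ge1/2$, $\|s\widehat H\|\le1/2$ and $|z(s)|\ge\lambda_++2$. Take $c_1$ much smaller than $c_0$.

If $s_0\le c_0$, the larger disc lies in $\{|s|\le2c_0\}$, where $T$ and $\cK$ are analytic and bounded. On the circle $|s|=2c_0$, Theorem \ref{thm:iso} and \eqref{eq:J} give $\bu^\top\cK\bv\prec N^{-1/2}\le\psi$. The maximum principle extends this to the interior.

If $s_0>c_0$, then $s=s_0(1+O(c_1/c_0))$ and $1-\sqrt y\,s=\omega(1+O(c_1))$ on the larger disc. By \eqref{eq:z}, $|z|\le C$ and $\operatorname{Re}z-\lambda_+\ge c\omega^2\ge cN^{-2/3+2\epsilon}$. This gives analyticity and the norm bounds, and Theorem \ref{thm:iso} gives $\bu^\top\cK\bv\prec\psi$.

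Cauchy's estimate now yields \eqref{eq:K} on $\DD$. The resolvent identity and \eqref{eq:z} give
\[
(1-yst)T(s)T(t)=1+(1+ys)(1+yt)\frac{J(t)-J(s)}{t-s},
\]
and $\bu^\top J'\bv\prec\psi/\omega$ on $\DD$ by \eqref{eq:K}. This proves the first part of \eqref{eq:TT}. For the second, take $t=\bar s$ and $\bu=\bv$.

Finally, let $\upsilon=N/(N-1)$. Theorem \ref{thm:iso} applies to $\upsilon H_k$ with $N-1$ in place of $N$, and approximates $(H_k-z)^{-1}$ by $\upsilon m_{\upsilon y}(\upsilon z)$. At the points $z$ used above, \eqref{eq:m} shows that this differs from $m_y(z)$ by $O(N^{-1}\omega^{-1})=O(\psi^2)$. So the proof applies to $H_k$ as well.
\end{proof}

\subsection{Auxiliary estimates}
Let $\E_k$ and $\Cov_k$ denote expectation and covariance with respect to $\bx_k$; the covariance is bilinear, without conjugation. Let the complex vector $\ba$ and the complex matrices $U,V$ be independent of $\bx_k$, with $V=V^\top$. The standard moment bounds for linear and quadratic forms (see \cite[Lemma 3.1]{BEKYY}) give
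\begin{equation}\label{eq:lde}
\ba^\top\bx_k\prec N^{-1/2}\|\ba\|,\qquad \bx_k^\top U\bx_k-N^{-1}\Tr U\prec N^{-1}\|U\|_{\rm HS}.
\end{equation}
Expanding the product gives
\begin{equation}\label{eq:cov}
N^2\Cov_k\big(\bx_k^\top U\bx_k,\ \bx_k^\top V\bx_k\big)=2\Tr UV+\kappa_4\sum_aU_{aa}V_{aa}.
\end{equation}
We also use that $\mathsf X\prec\mathsf Y$ implies $\E\mathsf X\prec\mathsf Y$ when $\mathsf Y\ge N^{-C}$ is deterministic and $\E|\mathsf X|^2\le N^C$, by the Cauchy--Schwarz inequality.

\section{Green function representation}\label{sec:green}

Put
\[
Y(s)=\sqrt{N\eta}\,\cK(s),\qquad \vartheta(s)=\frac{1-ys^2}{1+ys},\qquad \cL f=-(1+s_0)(\vartheta f)'(s_0),
\]
and define
\begin{equation}\label{eq:vars}
\begin{gathered}
\Theta=\bw_\sI^\top(\cL Y)\bw_\sI,\qquad \Lambda=\tg\,\bw_\sI^\top Y(s_0)\bs^0,\qquad \Delta_k=\sqrt{\tth}\,\bv_k^\top Y(s_0)\bs^0,\\
\Pi_j=\tl\,\bv_j^\top Y(s_0)\bw_\sI,\qquad \Phi=(1+s_0)\,\bv_i^\top Y(s_0)\bv_i .
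\end{gathered}
\end{equation}

\begin{lem}\label{lem:rep}
The variables \eqref{eq:vars} satisfy \eqref{eq:main}. If $\sI=\{i\}$, they also satisfy \eqref{eq:eig}.
\end{lem}

\begin{proof}
Let $\cU$ be the span of $\bv_1,\dots,\bv_r,\bw$. It contains the range of $S$ and the vector $\ba=\Sigma^{1/2}\bw$. Let $K$ be the compression of $(1+s)\cK(s)$ to $\cU$. We use the local coordinate $\zeta$ given by
\[
s=s_0(1+\zeta),\qquad |\zeta|\le\rho:=\psi/\gamma,
\]
and write a dot for $\dd/\dd\zeta$. With $\ell=s_0/\omega$, \eqref{eq:small} gives $\rho\ell\le C\gamma^2$, so these points $s$ lie in $\DD$. As $\dim\cU\le r+1$, \eqref{eq:K} gives $K\prec\psi$, $\dot K\prec\psi\ell$ and $\ddot K\prec\psi\ell^2$. Let $\sK,\dot\sK$ be the values of $K,\dot K$ at $\zeta=0$, and put $E=1-(1+K)^{-1}$. Then
\begin{equation}\label{eq:E}
E=\sK+O_\prec(\gamma\psi),\qquad \dot E=(1+K)^{-1}\dot K(1+K)^{-1}=\dot\sK+O_\prec(\gamma\psi\ell).
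\end{equation}
All statements in this proof hold with high probability, simultaneously in $\zeta$.

\smallskip
\emph{Step 1: counting eigenvalues.} For real $\zeta$ we have $z=z(s)>\|H\|$ by \eqref{eq:z}. With $V=S^{1/2}X(z-X^\top X)^{-1/2}$, the matrix $X^\top\Sigma X-z$ is congruent to $V^\top V-1$. Moreover $VV^\top=S^{1/2}FS^{1/2}$, and $X^\top\Sigma X$ has the same nonzero eigenvalues as $Q$. By Sylvester's law of inertia and \eqref{eq:F}, $Q$ therefore has as many eigenvalues above $z$, respectively equal to $z$, as $sS^{1/2}(1+K)S^{1/2}$ has above $1$, respectively equal to $1$.

By the min-max principle, the $j$-th largest eigenvalue of the last matrix, for $j\le r$, is
\[
(1+\zeta)(d_j/d)\big(1+O_\prec(\psi)\big).
\]
We have $\psi=\gamma\rho$, and $\rho\le\gamma|1-d_j/d|$ for $j\in\sI^c$. So at $\zeta=\rho$ this eigenvalue exceeds $1$ exactly when $d_j\ge d$, at $\zeta=-\rho$ exactly when $d_j>d$, and in neither case does it equal $1$. By \eqref{eq:z}, the map $\zeta\mapsto z$ is injective on the disc $|\zeta|\le\rho$. It commutes with conjugation and omits $0$. Hence the image of the circle $|\zeta|=\rho$ avoids the spectrum of $Q$, encloses precisely the eigenvalues $\mu_k$ with $k\in\sI$, and does not enclose $0$.

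\smallskip
\emph{Step 2: an exact formula.} Since $Q=\Sigma^{1/2}(H\Sigma)\Sigma^{-1/2}$ and $z-H\Sigma=(z-H)(1-FS)$,
\[
\bw^\top(z-Q)^{-1}Q\bw=\ba^\top\bm\phi,\qquad \bm\phi=(1-FS)^{-1}F\ba .
\]
The vector $\bm\phi$ solves $\bm\phi=F(\ba+S\bm\phi)$. By \eqref{eq:F}, its projection $\bm\phi_\cU$ onto $\cU$ solves $(1-E-sS)\bm\phi_\cU=s\ba$. Also $\det(1-FS)=\det(1+K)\det(1-E-sS)$, with the last two determinants taken on $\cU$. Thus $z$ is an eigenvalue of $Q$ exactly when $sS-1+E$ is singular on $\cU$.

Now integrate $\bw^\top(z-Q)^{-1}Q\bw$ against $\dd z/(2\pi\ii z)$. We have $\dd z/z=-p\,\dd s/s$ with $p=\vartheta(s)/(1+s)$, so Step 1 gives
\begin{equation}\label{eq:contour}
\la\bw,{\rm P}_\sI\bw\ra=\frac{s_0}{2\pi\ii}\oint_{|\zeta|=\rho}p\;\ba^\top(sS-1+E)^{-1}\ba\,\dd\zeta .
\end{equation}
From now on $p$ is a function of $\zeta$, with value $p_0$ and derivative $\dot p_0$ at $0$. By \eqref{eq:disc},
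\begin{equation}\label{eq:p}
p_0\asymp\omega,\qquad |\dot p|\le Cp_0\ell,\qquad |\ddot p|\le Cp_0\ell^2 .
\end{equation}

\smallskip
\emph{Step 3: the Schur complement.} Split $\cU=\cU_1\oplus\cU_2$ orthogonally, where $\cU_1$ is spanned by $\{\bv_k\}_{k\in\sI}$, and use the subscripts $1,2$ for blocks. On $\cU_2$ put $D=S/d$ and $L=(1-D)^{-1}$. Then
\[
\ba_1=\sqrt{1+d}\,\bw_\sI,\qquad L\ba_2=\bs,\qquad DL^2=\sum_{j\in\sI^c}\frac{dd_j}{(d-d_j)^2}\bv_j\bv_j^\top .
\]
By \eqref{eq:small}, $\psi\|L\|\le\gamma^2$. Since $DL=L-1$, also $\rho\|DL\|\le C\gamma$. A Neumann series shows that $\cG=(1-D-\zeta D-E_{22})^{-1}$ is analytic on the disc, with
\begin{equation}\label{eq:G}
\cG=L\big(1+O_\prec(\gamma)\big)=\big(1+O_\prec(\gamma)\big)L .
\end{equation}
The diagonal blocks of $sS-1+E$ are $\zeta+E_{11}$ and $-\cG^{-1}$. With $\cM=E_{11}+E_{12}\cG E_{21}$ and $\bb=E_{12}\cG\ba_2$, the Schur complement formula reads
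\begin{equation}\label{eq:schur}
\ba^\top(sS-1+E)^{-1}\ba=-\ba_2^\top\cG\ba_2+(\ba_1+\bb)^\top(\zeta+\cM)^{-1}(\ba_1+\bb).
\end{equation}
The first term is analytic and drops out of \eqref{eq:contour}. By \eqref{eq:E} and \eqref{eq:G},
\begin{equation}\label{eq:M}
\cM=\sK_{11}+O_\prec(\gamma\psi),\qquad \bb=\sK_{12}\bs+O_\prec(\gamma\psi\|\bs\|).
\end{equation}
As $\dot\cG=\cG(D+\dot E_{22})\cG$, the derivative $\dot\cM$ equals $\dot E_{11}+E_{12}\cG D\cG E_{21}$ plus three terms. Each of the three contains one block of $\dot E$ and at least one factor $\cG E_{21}$ or $E_{12}\cG$, and so is $O_\prec(\gamma^2\psi\ell)$. Applying the two forms of \eqref{eq:G} on the two sides of $D$, we obtain
\begin{equation}\label{eq:Mdot}
\dot\cM=\Omega+O_\prec(\gamma\varkappa),\qquad \Omega:=\dot\sK_{11}+\sK_{12}DL^2\sK_{21}\prec\varkappa:=\psi\ell+\psi^2\|DL^2\| .
\end{equation}

\smallskip
\emph{Step 4: integration.} On the circle $|\zeta|=\rho$ we have $p=p_0(1+O(\gamma))$, and both $(\zeta+\cM)^{-1}$ and $(\zeta+\cM(0))^{-1}$ equal $\zeta^{-1}(1+O_\prec(\gamma))$. Together with \eqref{eq:M}, this suffices for the terms of \eqref{eq:schur} that contain $\bb$. For the remaining term, the resolvent identity and \eqref{eq:Mdot} give
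\[
(\zeta+\cM)^{-1}=(\zeta+\cM(0))^{-1}-\zeta^{-1}\big(\Omega+O_\prec(\gamma\varkappa)\big).
\]
The matrix $\cM(0)$ is real symmetric, with spectrum inside the circle. By Cauchy's formula, \eqref{eq:p} and \eqref{eq:M},
\[
\frac1{2\pi\ii}\oint p\,(\zeta+\cM)^{-1}\dd\zeta=p(-\cM(0))-p_0\Omega+O_\prec(p_0\gamma\varkappa)=p_0-\dot p_0\sK_{11}-p_0\Omega+O_\prec(p_0\gamma\varkappa).
\]
Inserting all this into \eqref{eq:contour}, we find
\begin{align*}
\la\bw,{\rm P}_\sI\bw\ra={}&s_0\Big(p_0\|\ba_1\|^2-\ba_1^\top(\dot p_0\sK_{11}+p_0\dot\sK_{11})\ba_1+2p_0\,\ba_1^\top\sK_{12}\bs\\
&\qquad+p_0\|\sK_{12}\bs\|^2-p_0\,\ba_1^\top\sK_{12}DL^2\sK_{21}\ba_1\Big)\\
&+O_\prec\Big(\gamma s_0\omega\big(\varkappa\|\ba_1\|^2+\psi\|\ba_1\|\|\bs\|+\psi^2\|\bs\|^2\big)\Big).
\end{align*}
The five main terms are those of \eqref{eq:main}, in the same order. To see this, use $\dd/\dd\zeta=s_0\,\dd/\dd s$, the fact that $pK$ is the compression of $\vartheta\cK$, and
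\[
\vartheta(s_0)=\frac{\eta}{1+ys_0},\qquad \tth=\frac{1+s_0}{1+ys_0},\qquad \tl^2=(1+s_0)\tth,\qquad \tg\sqrt{d-\sqrt y}=\frac{2\sqrt{(1+d)\eta}}{1+ys_0}.
\]
The error is $O_\prec(\gamma\mathcal R)$, because $s_0\|\ba_1\|^2\asymp\|\bw_\sI\|^2$ and
\[
\omega\psi\ell\asymp\frac1{\sqrt{N(d^2-y)}},\qquad \sqrt{s_0}\,\omega\psi=\frac{\sqrt{d-\sqrt y}}{\sqrt N\,d},\qquad \omega\psi^2=\frac1N .
\]

Finally, let $\sI=\{i\}$. By Step 1, $\mu_i=z(s_0(1+\zeta_*))$ for some real $|\zeta_*|<\rho$. By Steps 2 and 3, $\zeta_*=-\cM(\zeta_*)=-\sK_{11}+O_\prec(\gamma\psi)$. The last identity in \eqref{eq:z} gives $\mu_i-z(s_0)=-d\eta\,\zeta_*(1+O(\gamma))$. This is \eqref{eq:eig}, since $\sK_{11}=\Phi/\sqrt{N\eta}$ and $d\sqrt\eta=\sqrt{d^2-y}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:joint}}\label{sec:proof}

Let $G_0,G_1,\dots$ be independent real symmetric $M\times M$ matrices whose entries on and above the diagonal are independent centered Gaussians. Off the diagonal the variance is $1$. On the diagonal it is $2+\kappa_4\ge0$ for $G_0$, and $2$ for the others. On $\DD$ define
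\[
\widetilde Y(s)=\sqrt\eta\sum_{n\ge0}(\sqrt y\,s)^nG_n .
\]
For real vectors $\bu,\bv,\bu',\bv'$, summing the geometric series gives
\begin{equation}\label{eq:kernel}
\E\big[\bu^\top\widetilde Y(s)\bv\cdot\bu'^\top\widetilde Y(t)\bv'\big]=\eta\,\frac{\la\bu,\bu'\ra\la\bv,\bv'\ra+\la\bu,\bv'\ra\la\bv,\bu'\ra}{1-yst}+\kappa_4\eta\,\la\bu\circ\bv,\bu'\circ\bv'\ra .
\end{equation}

\begin{prop}\label{prop:clt}
For a fixed number of deterministic real vectors $\bu_\alpha,\bu'_\alpha$ of norm at most $1$,
\[
\big(\bu_\alpha^\top Y(s_0)\bu'_\alpha,\ \omega\,\bu_\alpha^\top Y'(s_0)\bu'_\alpha\big)_\alpha\simeq
\big(\bu_\alpha^\top\widetilde Y(s_0)\bu'_\alpha,\ \omega\,\bu_\alpha^\top\widetilde Y'(s_0)\bu'_\alpha\big)_\alpha .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:joint}]
Lemma \ref{lem:rep} gives the expansions. Since $\vartheta(s_0)\asymp\omega$, the variables \eqref{eq:vars} are linear combinations, with bounded coefficients, of forms covered by Proposition \ref{prop:clt}. We may therefore replace $Y$ by $\widetilde Y$ and compute covariances from \eqref{eq:kernel}. At $s=s_0$,
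\[
\vartheta'=-\frac{y(1+2s_0+ys_0^2)}{(1+ys_0)^2},\qquad \vartheta'+\frac{ys_0\vartheta}{\eta}=-\frac{y(1+s_0)}{(1+ys_0)^2}.
\]
Writing $\cL_s,\cL_t$ for $\cL$ acting in $s$ and $t$, we get $\cL1=\tf$ and
\begin{gather*}
\cL_s\frac{\eta}{1-yss_0}=-(1+s_0)\Big(\vartheta'+\frac{ys_0\vartheta}{\eta}\Big)=y\tth^2,\\
\cL_s\cL_t\frac{\eta}{1-yst}=(1+s_0)^2\Big[\Big(\vartheta'+\frac{ys_0\vartheta}{\eta}\Big)^2+\frac{y\vartheta^2}{\eta^2}\Big]=y^2\tth^4+y\tth^2 .
\end{gather*}
As $\cL1=\tf$, the last term of \eqref{eq:kernel} contributes $\kappa_4\eta B$. In the first term, the two formulas above give $A(\Phi,\Theta)$ and $A(\Theta,\Theta)$. The other covariances involving $\Theta$ vanish, since $\bw_\sI$ is orthogonal to $\bs^0$ and to $\bv_j$ for $j\in\sI^c$. For all remaining pairs $s=t=s_0$, so $\eta/(1-yst)=1$ and only the inner products in \eqref{eq:kernel} are left. If $\|\bs^0\|=1$, they give the other entries of $A$.

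If $\bs=0$, then $\Lambda$ and $\Delta_k$ do not occur in \eqref{eq:main} and may be redefined. Take independent standard Gaussians $Z_k$, independent of $X$, and set $\Delta_k=\sqrt{\tth}\,Z_k$ and $\Lambda=\tg\sum_{k\in\sI}\la\bw,\bv_k\ra Z_k$. These have the covariances required by \eqref{eq:A} and \eqref{eq:B} with $\bs^0=0$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:clt}}\label{sec:clt}

We set $T=\cK=0$ when $\|H\|>\lambda_++N^{-2/3+\epsilon}$, and $T_k=\cK_k=0$ when $H_k$ exceeds the same bound. Then $T_k$ is still independent of $\bx_k$, and the algebraic identities below hold with high probability. By Lemma \ref{lem:K}, every variable whose expectation we take has second moment at most $N^C$, so $O_\prec$ bounds pass to expectations. The bounds are uniform in $k$. They hold simultaneously on $\DD$ by a union bound over a fine grid, since the quantities involved are $N^C$-Lipschitz with high probability.

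Let $W$ be a fixed real linear combination of the components on the left side of Proposition \ref{prop:clt}. By polarization and Cauchy's formula on $\partial\DD$,
\[
W=\psi^{-1}\int\bv^\top\cK(t)\bv\;\nu(\dd t,\dd\bv).
\]
Here $\nu$ is a deterministic complex measure of total variation $O(1)$, with $t\in\partial\DD$ and $\bv$ ranging over $O(1)$ real unit vectors. By \eqref{eq:kernel}, the corresponding Gaussian combination has variance
\[
\sigma^2=\omega\iint\mathcal C\;\nu(\dd s,\dd\bu)\,\nu(\dd t,\dd\bv)=O(1),\qquad
\mathcal C:=\frac{2\la\bu,\bv\ra^2}{1-yst}+\kappa_4\sum_au_a^2v_a^2 .
\]
Put $\chi=e^{\ii\theta W}$. We shall prove, uniformly for real $\theta$ in bounded sets, that
\begin{equation}\label{eq:stein}
\E[W\chi]=\ii\theta\sigma^2\,\E\chi+O_\prec(\psi/\omega).
\end{equation}
By \eqref{eq:small}, $\varphi(\theta)=\E\chi$ then satisfies $\varphi'=-\theta\sigma^2\varphi+o(1)$ and $\varphi(0)=1$, so $\varphi(\theta)=e^{-\sigma^2\theta^2/2}+o(1)$. The proposition follows from L\'evy's continuity theorem, applied along subsequences on which the Gaussian covariance matrix converges.

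\smallskip
\emph{Step 1: removing a column.} For $s\in\DD$ define
\[
\delta_k=\bx_k^\top T_k\bx_k-y,\qquad \beta_k=(1-s\delta_k)^{-1},\qquad g=N^{-1}\Tr\cK,\qquad g_k=N^{-1}\Tr\cK_k .
\]
Lemma \ref{lem:K} gives $g_k\prec\psi$ and $\|T_k\|_{\rm HS}\prec N\psi$. Since $T_k=1+s\cK_k$, we have $\E_k\delta_k=sg_k$. By \eqref{eq:lde} and \eqref{eq:TT}, for a deterministic unit vector $\bv$,
\begin{equation}\label{eq:sizes}
\delta_k\prec\psi,\qquad \beta_k=1+s\delta_k+O_\prec(\psi^2),\qquad \bv^\top T_k\bx_k\prec\psi .
\end{equation}
As $T^{-1}=T_k^{-1}-s(1+ys)^{-1}\bx_k\bx_k^\top$, the Sherman--Morrison formula gives $\bx_k^\top T=(1+ys)\beta_k\bx_k^\top T_k$. Consequently
\begin{equation}\label{eq:loo}
\cK=\sum_{k=1}^N\beta_k\,\bx_k\bx_k^\top T_k-T,\qquad \cK-\cK_k=\beta_k\,T_k\bx_k\bx_k^\top T_k .
\end{equation}
The second identity and \eqref{eq:sizes} show that $\bv^\top(\cK-\cK_k)\bv$, $\bv^\top(T-T_k)\bv$ and $g-g_k$ are all $O_\prec(\psi^2)$. Define $W_k$ and $\chi_k$ like $W$ and $\chi$, with $\cK_k$ in place of $\cK$. They are independent of $\bx_k$, and $W_k$ is real. By \eqref{eq:loo}, $W-W_k=D_k+O_\prec(\psi^2)$, where
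\[
D_k=\psi^{-1}\int\big(\bv^\top T_k(t)\bx_k\big)^2\,\nu(\dd t,\dd\bv)\prec\psi .
\]
Therefore
\begin{equation}\label{eq:chi}
\chi=\chi_k(1+\ii\theta D_k)+O_\prec(\psi^2).
\end{equation}

\smallskip
\emph{Step 2: the trace.} Take the trace of the first identity in \eqref{eq:loo} and divide by $N$. We have $N^{-1}\Tr T=y+sg$ and $\beta_k(y+\delta_k)=y+(1+ys)\delta_k+O_\prec(\psi^2)$, so
\[
(1+s)g=\frac{1+ys}{N}\sum_k\delta_k+O_\prec(\psi^2).
\]
Multiply by $\chi$ and take expectations. Up to errors $O_\prec(\psi^2)$, the term $\E[\delta_k\chi]$ equals $\E[\delta_k\chi_k]$, hence $s\E[g_k\chi_k]$, hence $s\E[g\chi]$. Thus $(1-ys^2)\E[g\chi]\prec\psi^2$, and by \eqref{eq:disc}
\begin{equation}\label{eq:trace}
\E[g_k\chi_k]\prec\psi^2/\omega .
\end{equation}

\smallskip
\emph{Step 3: a quadratic form.} Fix $s\in\DD$ and a real unit vector $\bu$. Put
\[
q_k=(\bu^\top\bx_k)(\bx_k^\top T_k\bu),\qquad \mathring q_k=q_k-\E_kq_k=q_k-N^{-1}\bu^\top T_k\bu .
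\]
Both are $O_\prec(N^{-1/2}\psi)$. By \eqref{eq:loo}, $\bu^\top\cK\bu=\sum_k(\beta_kq_k-N^{-1}\bu^\top T\bu)$. Insert \eqref{eq:sizes} and \eqref{eq:chi}. As $N\cdot N^{-1/2}\psi^3\le\psi^2/\omega$, we get
\begin{equation}\label{eq:three}
\bu^\top\cK\bu\,\chi=\sum_k\chi_k\big(\mathring q_k+s\,\delta_kq_k+\ii\theta\,\mathring q_kD_k\big)+O_\prec(\psi^2/\omega).
\end{equation}
We apply $\E_k$ to the three terms in the bracket. The first gives $0$. For the second, \eqref{eq:cov} and Lemma \ref{lem:K} give
\[
N^2\Cov_k(\delta_k,q_k)=2\bu^\top T_k^2\bu+\kappa_4\sum_a(T_k)_{aa}u_a(T_k\bu)_a\prec\omega^{-1}=N\psi^2 .
\]
Also $\E_k\delta_k\,\E_kq_k=sg_kN^{-1}(1+O_\prec(\psi))$. Hence $\E_k[\delta_kq_k]=N^{-1}(sg_k+O_\prec(\psi^2))$. By \eqref{eq:trace}, the second term contributes $O_\prec(\psi^2/\omega)$ to the expectation of \eqref{eq:three}.

For the third term, \eqref{eq:cov} gives
\[
N^2\Cov_k\big(q_k,(\bv^\top T_k(t)\bx_k)^2\big)=2\big(\bu^\top T_k(t)\bv\big)\big(\bu^\top T_k(s)T_k(t)\bv\big)+\kappa_4\sum_au_a(T_k(s)\bu)_a(T_k(t)\bv)_a^2 .
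\]
This equals $\mathcal C+O_\prec(\psi\omega^{-2})$. For the first product, use \eqref{eq:K} and \eqref{eq:TT}. In the sum, first replace $(T_k(t)\bv)_a^2$ by $v_a^2$, at a cost $O_\prec(\psi\|T_k(s)\bu\|)$, and then $(T_k(s)\bu)_a$ by $u_a$, at a cost $O_\prec(\psi)$. Since $\psi^{-1}N^{-1}=\psi\omega$, it follows that
\[
N\,\E_k[\mathring q_kD_k]=\psi\omega\int\mathcal C\,\nu(\dd t,\dd\bv)+O_\prec(\psi^2/\omega).
\]
The main term is deterministic and $O(\psi)$, and $\E\chi_k=\E\chi+O_\prec(\psi)$. Taking expectations in \eqref{eq:three}, we conclude that
\[
\E\big[\bu^\top\cK(s)\bu\,\chi\big]=\ii\theta\,\psi\omega\,\E\chi\int\mathcal C\,\nu(\dd t,\dd\bv)+O_\prec(\psi^2/\omega).
\]
Integration against $\psi^{-1}\nu(\dd s,\dd\bu)$ gives \eqref{eq:stein}. \qed

\end{document}
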